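\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\title[Generic quiescence of homogeneous cosmologies]{Generic quiescence of homogeneous cosmologies with infinite--volume billiards: Toda--like and higher--dimensional vacuum models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The approach of a cosmological model to its singularity is expected to follow a billiard in hyperbolic space, and the oscillations are expected to stop when the table has infinite volume. We prove this for the field equations of all Toda--like models with positive coefficients and at least three degrees of freedom: almost every solution, of any size, is asymptotically Kasner. We prove the same for non--diagonal vacuum metrics on a wide class of Lie groups in spacetime dimension at least eleven, in the regime where the off--diagonal variables freeze. This regime contains an open set of data with unrestricted initial Kasner exponents, and in it the conjecture of Demaret, Henneaux and Spindel holds.
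\end{abstract}

\maketitle

\section{Introduction}

According to Belinskii, Khalatnikov and Lifshitz \cite{BKL}, a spacetime approaches a spacelike singularity through a sequence of Kasner epochs separated by bounces. Whether the sequence comes to an end depends on the matter and on the dimension. This question has been studied along two different lines.

The first is formal asymptotics. Demaret, Henneaux and Spindel \cite{DHS} found that vacuum Kasner states which trigger no further bounce exist exactly when spacetime has dimension at least eleven. It was then conjectured \cite{DHS,DHHST} that in these dimensions the generic solution reaches such a state after finitely many bounces. Elskens and Henneaux \cite{EH,El} proved this for the discrete map that models the bounces. Following an idea of Chitre \cite{Ch}, the conjecture later became part of a general criterion, due to Ivashchuk and Melnikov \cite{IM1,IM2} and to Damour, Henneaux and Nicolai \cite{DHN}. To each model one attaches a billiard in a hyperbolic polyhedron, and the generic solution should be asymptotically Kasner whenever the polyhedron has infinite volume. The passage from the field equations to the billiard is, however, heuristic (see \cite{HUR} for the assumptions involved).

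The second line consists of theorems on the field equations. Solutions with prescribed Kasner asymptotics were constructed in \cite{DHRW}. Fournodavlos, Rodnianski and Speck \cite{FRS} proved, without symmetry, that all subcritical Kasner singularities are stable (see also \cite{OPR,Zh}). These results start after the last bounce. Large data theorems are available for four--dimensional homogeneous models in which a stiff fluid or a scalar field stops the oscillations \cite{R1,R2}. In vacuum there is no such matter term to rely on. To our knowledge it has not been shown, even for homogeneous models, that the generic vacuum solution ever reaches the stable region.

The kind of statement we seek is suggested by the work of Giamb\`o, Giannoni and Magli \cite{GGM} on the collapse of a homogeneous scalar field. They take a monotone variable as time and follow the ratio $\rho$ of potential to kinetic energy. They do not try to describe every solution. Instead, they show that those for which the potential stays relevant are confined to a null set, so that generically $\rho\to0$ and the singularity is that of a free field. In their problem the exceptional solution is isolated by a uniqueness theorem for a scalar equation.

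Here we prove an analogous statement with the walls of the billiard, and in particular the spatial curvature, in the role of the potential. The exceptional solutions are controlled by a volume estimate. We obtain the infinite--volume criterion for all Toda--like models with positive coefficients and at least three degrees of freedom, with no restriction on the data (Theorem \ref{thm:main}). We also obtain the conjecture of \cite{DHS,DHHST} for left--invariant vacuum metrics whose off--diagonal variables freeze, as postulated in \cite{DHN}; we prove that freezing holds on an open set of data (Theorem \ref{thm:vac}).

\section{Models with exponential walls}\label{sec:models}

Let $d\ge2$, and endow $\R^{1+d}\ni\beta=(\tau,x)$ with the Minkowski product $\ip{\beta}{\beta'}=-\tau\tau'+x\cdot x'$. Put $T=(1,0)$. We are given vectors $\alpha_1,\dots,\alpha_N$, $N\geq 1$, with
\begin{equation}\label{eq:T}
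\ip{\alpha_A}{T}>0,\qquad A=1,\dots,N,
\end{equation}
and we set $y_A=e^{-2\ip{\alpha_A}{\beta}}$ and $|y|=\sum_Ay_A$. The point $\beta$ collects the logarithmic scale factors and the scalar fields. Any further variables are represented by a point $z$ of a symplectic manifold $Z$. The potential is $U(\beta,z)=F(y,z)$, where $F$ is smooth on $\R^N\times Z$ and
\begin{equation}\label{eq:F}
F(0,z)=0,\qquad \partial_AF(0,z)>0\qquad(\partial_A=\partial/\partial y_A).
\end{equation}
With $\mathsf X_U$ the Hamiltonian vector field of $U(\beta,\cdot)$ on $Z$, the field equations are
\begin{equation}\label{eq:sys}
\dot\beta=v,\qquad \dot v=\sum_Am_A\alpha_A,\qquad \dot z=\mathsf X_U,\qquad m_A:=2y_A\,\partial_AF,
\end{equation}
subject to the constraints
\begin{equation}\label{eq:con}
\ip vv+2U=0,\qquad \Phi(y,v,z)=0.
\end{equation}
Here $\Phi$ is a smooth $\R^r$--valued first integral of \eqref{eq:sys}, $r\ge0$, such that $\partial_z\Phi(0,0,z)$ is onto for every $z\in Z$. It will represent the momentum constraints. Null sets of data are understood with respect to Lebesgue measure on the manifold where the constraints are independent.

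The model is \emph{Toda--like} if $Z$ is a point, $r=0$, and
\[
U=\sum_Ac_Ae^{-2\ip{\alpha_A}{\beta}},\qquad c_A>0 .
\]

We write $v=(h,u)$ and consider solutions with $h>0$, which approach the singularity as $t\to+\infty$. The ratio studied in \cite{GGM} becomes $\rho=2U/|u|^2$. We call a solution \emph{freezing} if, as $t\to+\infty$, $y\to0$ and $z$ has a limit in $Z$. A freezing solution is \emph{quiescent} if $v$ tends to a null vector $v_\infty$ with $\ip{\alpha_A}{v_\infty}>0$ for all $A$. The possible limit directions form the set
\[
S=\{\omega\in\mathbb S^{d-1}:\ \ip{\alpha_A}{(1,\omega)}>0\ \text{ for all }A\}.
\]

For each compact $K\subset Z$ there are $\bar y,M>0$ such that
\begin{equation}\label{eq:box}
M^{-1}\le\partial_AF\le M\quad\text{on }[0,\bar y]^N\times K .
\end{equation}
While $(y,z)$ stays in this set, \eqref{eq:T} and \eqref{eq:F} give
\begin{equation}\label{eq:est}
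\frac{|y|}M\le U\le M|y|,\qquad \frac{2y_A}M\le m_A\le 2My_A,\qquad |\dot v|+|\dot z|\le CU\le -C'\dot h .
\end{equation}
In particular $v$ is timelike, and $h$ is positive and decreasing.

\begin{lem}\label{lem:freeze}
In a Toda--like model every solution with $h(0)>0$ is freezing. In general, for each compact $K_0\subset Z$ there is $\eta>0$ such that every solution with $z(0)\in K_0$, $|y(0)|<\eta$ and $0<h(0)<\eta$ is freezing.
\end{lem}

\begin{proof}
Take a compact neighborhood $K$ of $K_0$. As long as $(y,z)$ stays in the set \eqref{eq:box}, we have $|y|\le MU\le Mh(0)^2/2$, and the path of $z$ has length at most $C'h(0)$. For small $\eta$ the solution therefore never leaves this set. In the Toda--like case \eqref{eq:est} holds everywhere. In both cases $v$ is bounded, the solution is global and $\int_0^\infty|y|\,dt<\infty$. Hence $z$ converges, and $y\to0$ because $|\dot y_A|\le Cy_A$.
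\end{proof}

We close the section with an alternative on which the rest of the paper is based.

\begin{lem}\label{lem:alt}
Along a freezing solution $\tau\to+\infty$, and either the solution is quiescent or $v\to0$.
\end{lem}

\begin{proof}
For large $t$ the estimates \eqref{eq:est} hold. Since $|u|\le h$, a bound on $\tau$ would bound $\beta$, against $y\to0$. By \eqref{eq:est}, $v$ has a limit $v_\infty=(h_\infty,u_\infty)$, and $\ip{v_\infty}{v_\infty}=0$ since $U\to0$.

Suppose $v_\infty\ne0$. As $\beta/t\to v_\infty$, we have $\ip{\alpha_A}{v_\infty}\ge0$ for all $A$, and $y_A$ decays exponentially if and only if the inequality is strict. The function $E=-\ip v{v_\infty}$ tends to zero, and $\dot E=-\sum m_A\ip{\alpha_A}{v_\infty}$ contains only exponentially decaying terms. Thus $E$ decays exponentially. But $E\ge h_\infty(h-|u|)$, so that
\[
2U=h^2-|u|^2\le 2hE/h_\infty .
\]
Hence every $y_A$ decays exponentially, and all the inequalities are strict.
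\end{proof}

\begin{rem}\label{rem:open}
Along a quiescent solution $\beta-tv_\infty$, $z$ and $\rho$ converge exponentially fast, the last to zero. Moreover, quiescence is an open condition. Indeed, suppose that at some time $\ip{\alpha_A}v\ge2c>0$ for all $A$, $z$ lies in a given compact set, and $|y|$ is small enough. While $\ip{\alpha_A}v\ge c$, the $y_A$ decay like $e^{-2ct}$, so $v$ and $z$ change by $O(|y|/c)$. The inequalities therefore persist.
\end{rem}

\section{Qualitative analysis of the trapped solutions}\label{sec:trapped}

A freezing solution with $v\to0$ will be called \emph{trapped}. Our purpose is to show that trapped solutions are non--generic when $S\ne\emptyset$. We shall use the polyhedral cones
\[
\mathcal C=\{\xi:\ip{\alpha_A}\xi\ge0\ \ \forall A\},\qquad
\mathcal Q=\Big\{-\sum s_A\alpha_A:\ s_A\ge0\Big\},\qquad \mathcal K=\mathcal C\cap\mathcal Q .
\]
For $\xi=-\sum s_A\alpha_A\in\mathcal K$ we have
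\begin{equation}\label{eq:K}
\ip\xi\xi=-\sum s_A\ip{\alpha_A}\xi\le0,\qquad -\ip\xi T=\sum s_A\ip{\alpha_A}T\ge0 .
\end{equation}
So $\mathcal K$ lies in the closure of the open future light cone $L$. Regard the unit ball $B\subset\R^d$ as the Klein model of hyperbolic space. We can then fix a convex polytope $P\subset\overline B$ containing a neighborhood of $0$ and the set $\{X:(1,X)\in\mathcal K\}$. Being the convex hull of finitely many points of $\overline B$, with $d\ge2$, it has finite hyperbolic volume.

The \emph{billiard table} is $\Pi=\{X\in B:(1,X)\in\mathcal C\}$. It has infinite volume exactly when $S\neq\emptyset$ (cf.\ \cite{IM2}). A billiard orbit is a broken null line $b$ in $L\cap\mathcal C$ whose future velocity $w$ undergoes the reflection
\[
w\longmapsto w-2\frac{\ip{\alpha_A}w}{\ip{\alpha_A}{\alpha_A}}\,\alpha_A
\]
at the wall $\alpha_A^\perp$. Only walls with spacelike $\alpha_A$ meet $L$. The central projection $(\tau,x)\mapsto x/\tau$ turns $b$ into an ordinary billiard orbit in $\Pi$, determined by a point $X$ and by the direction $\omega\in\mathbb S^{d-1}$ of $w$. The orbit is stopped if it reaches the set $\mathcal E\subset\Pi$ of points lying on two distinct walls. It \emph{escapes} if it avoids $\mathcal E$ and, after finitely many reflections, has direction in $S$. In Appendix \ref{app:escape} we prove that almost every orbit escapes if $S\ne\emptyset$.

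\begin{rem}[The invariant measure]\label{rem:mu}
Take $\tau$ as time. Then $(x,u,z)$ follows the flow of the time--dependent Hamiltonian $h=\sqrt{|u|^2+2U}$. This flow preserves $dx\,du\,dz$ and the function $\Psi=\Phi(y,(h,u),z)$.

Near a given $z_0\in Z$, split a system of Darboux coordinates as $z=(z',z'')$, $z''\in\R^r$, with $\partial_{z''}\Phi(0,0,z_0)$ invertible. Note that $|\partial_zh|=|\partial_zF|/h\le C|y|^{1/2}$. Hence we can choose a small coordinate box $K$ around $z_0$ and a small $\bar y$ such that \eqref{eq:box} holds and $\partial_{z''}\Psi$ is uniformly close to that invertible matrix on
\begin{equation}\label{eq:region}
y\in(0,\bar y]^N,\qquad |u|\le\bar y,\qquad z\in K .
\end{equation}
In this region the constraints are independent, and at each $\tau$ the set $\Psi=0$ is a graph over the variables $(x,u,z')$. The measure $\mu=|\det\partial_{z''}\Psi|^{-1}dx\,du\,dz'$ on it is preserved by the flow, and its density is bounded above and below.
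\end{rem}

Every trapped solution stays in one of countably many regions \eqref{eq:region} from some integer value $\tau_0$ of $\tau$ on. By inner regularity, it suffices to consider a \emph{compact} set $\mathcal A$ of data at $\tau=\tau_0$ whose solutions are trapped and stay in a fixed region \eqref{eq:region}, and to prove that $\mu(\mathcal A)=0$. We fix such a set, and place the data at $t=0$.

\begin{lem}\label{lem:confine}
There are $R,D_0>0$ such that, along all solutions from $\mathcal A$, we have $v\in\mathcal Q$, and the variables
\[
X=\frac x{\tau+R},\qquad Y=(\tau+R)\,u
\]
stay in the set
\[
\mathcal F=\{(X,Y):\ X\in P,\ \ (1,X)\in\mathcal C,\ \ |Y|-X\cdot Y\le D_0\}.
\]
This set has finite Lebesgue measure.
\end{lem}

\begin{proof}
Since $v\to0$, we have $v(t)=-\sum_A\big(\int_t^\infty m_A\big)\alpha_A\in\mathcal Q$. Therefore $\beta(t)-\beta(0)\in\mathcal Q$. Also, $y_A\le\bar y$ bounds $\ip{\alpha_A}{\beta(t)}$ from below. So $\beta(t)$ satisfies the linear inequalities defining $\mathcal K$ up to a uniformly bounded error. By Hoffman's lemma \cite{Ho}, the distance of a point from a non--empty polyhedron is at most a constant times its largest violation of the defining inequalities. Thus $\beta(t)$ stays at bounded distance from $\mathcal K$.

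The convex cone over $\{1\}\times P$ contains $\mathcal K$ and a neighborhood of $T$. For large $R$ it therefore contains $\beta+RT$, which means that $X\in P$. By \eqref{eq:T} we may also assume $\ip{\alpha_A}{\beta+RT}\ge M^2$ for all $A$. Then $D=-\ip{\beta+RT}v$ satisfies, by \eqref{eq:est},
\[
\dot D=2U-\sum_Am_A\ip{\alpha_A}{\beta+RT}\le0 .
\]
So $D\le D_0$ uniformly, and $D=(\tau+R)h-x\cdot u\ge|Y|-X\cdot Y$.

For $|X|<1$, the set $\{Y:|Y|-X\cdot Y\le D_0\}$ is an ellipsoid of volume $|B|\,D_0^d\,(1-|X|^2)^{-(d+1)/2}$. The last factor is the hyperbolic volume element, which is integrable over $P$.
\end{proof}

For large integers $k$, let $\mathcal A_k\subset\mathcal F$ be the compact set of values taken by $(X,Y)$ at $\tau+R=k$ on the solutions from $\mathcal A$. Since $dX\,dY=dx\,du$, Remark \ref{rem:mu} gives
\begin{equation}\label{eq:liou}
\mu(\mathcal A)\le C\,|\mathcal A_k|,
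\end{equation}
with $C$ independent of $k$. The next result links the field equations to the billiard. Its proof rests on the fact that $\rho$ tends to zero in the mean, even across a bounce.

\begin{prop}\label{prop:blow}
Let $X$ be an interior point of $\Pi$ and $Y\ne0$. If the billiard orbit $(b,w)$ starting from $b=(1,X)$, $w=(|Y|,Y)$ escapes, then $(X,Y)\in\mathcal A_k$ for only finitely many $k$.
\end{prop}

\begin{proof}
Suppose not. For infinitely many $k$, choose a solution from $\mathcal A$ passing through $(X,Y)$ at $\tau+R=k$. For $s\ge1$ put
\[
b_k(s)=(\beta+RT)/k,\qquad w_k(s)=kv,\qquad h_k(s)=kh,
\]
all evaluated at $\tau+R=ks$. Then $b_k\in\mathcal C$, the vector $w_k\in\mathcal Q$ is timelike, and
\begin{equation}\label{eq:resc}
b_k'=\frac{w_k}{h_k},\qquad w_k'=\frac{k^3}{h_k}\sum_Am_A\alpha_A,\qquad 0<m_A\le Ce^{-2k\ip{\alpha_A}{b_k}} .
\end{equation}
At $s=1$ the potential is exponentially small in $k$, so $(b_k,w_k)(1)\to(b,w)(1)$.

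Parametrize $b$ by its time component $s$, and fix $s_*$ beyond the last reflection. Divide $[1,s_*]$ into intervals $[s_0,s_1]$ whose endpoints are not reflection times. Since $b$ avoids $\mathcal E$, we can take them so short that the part of $b(s_0)+\overline L$ with time component at most $s_1$ meets at most one wall. We show that, up to subsequences, convergence of $(b_k,w_k)$ to $(b,w)$ at $s_0$ implies convergence at $s_1$.

Let $\alpha$ be the spacelike normal $\alpha_A$ of that wall; if there is no wall, the argument below applies with $\theta_k=\theta^*=0$. Put $w_-=w(s_0)$. The vector $w_-+\theta\alpha$, $\theta\ge0$, is causal exactly for
\[
0\le\theta\le\theta^*:=\max\{0,-2\ip\alpha{w_-}/\ip\alpha\alpha\},
\]
and is null only at the two ends of this interval. On this segment its time component is at least some $2c>0$. As long as $h_k\ge c$, the other walls contribute exponentially little to \eqref{eq:resc}, so
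\[
w_k=w_-+\theta_k\alpha+o(1)
\]
uniformly, with $\theta_k$ nondecreasing and $\theta_k(s_0)=0$. Since $w_k$ is causal, $\theta_k\le\theta^*+o(1)$, and so $h_k\ge2c-o(1)$. Hence, for large $k$, all this holds on the whole of $[s_0,s_1]$. By \eqref{eq:est},
\[
\int_{s_0}^{s_1}\frac{-\ip{w_k}{w_k}}{h_k^2}\,ds=\frac1k\int\frac{2U}h\,dt\le\frac Ck\log\frac{h_k(s_0)}{h_k(s_1)}\longrightarrow0 .
\]
The first integrand is $\rho/(1+\rho)$.

By Helly's theorem a subsequence of $\theta_k$ converges pointwise to a nondecreasing $\theta$, and by the last estimate $\theta\in\{0,\theta^*\}$ almost everywhere. The curves $b_k$ converge uniformly to a curve in $\mathcal C$ with direction $w_-+\theta\alpha$. By \eqref{eq:resc}, $\theta$ is locally constant where this curve is off the wall. So $\theta=0$ until the wall is reached. Afterwards $\theta=\theta^*$, since otherwise the curve would leave $\mathcal C$. The limit is therefore the billiard orbit, and we have convergence at $s_1$.

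It follows that $w(s_*)\in\mathcal Q$. But $w(s_*)$ is a nonzero null vector with $\ip{\alpha_A}{w(s_*)}>0$ for all $A$, which contradicts the identity in \eqref{eq:K}.
\end{proof}

We can now collect the results of this section.

\begin{teo}\label{thm:main}
Consider a model \eqref{eq:T}--\eqref{eq:con} with $d\ge2$. If $S\ne\emptyset$, then every freezing solution is quiescent, apart from a null set of data. If $S=\emptyset$, no solution is quiescent.

In particular, for a Toda--like model whose table has infinite volume, the quiescent solutions form an open set of full measure among all solutions with $h>0$.
\end{teo}

\begin{proof}
Let $S\ne\emptyset$. By Theorem \ref{thm:escape} and Proposition \ref{prop:blow}, almost every point of $\mathcal F$ belongs to only finitely many $\mathcal A_k$. Since $|\mathcal F|<\infty$, dominated convergence gives $|\mathcal A_k|\to0$. Then $\mu(\mathcal A)=0$ by \eqref{eq:liou}. So the trapped solutions form a null set, and Lemma \ref{lem:alt} applies. The case $S=\emptyset$ is immediate from the definition, and the last statement follows from Lemma \ref{lem:freeze} and Remark \ref{rem:open}.
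\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:fields}
Consider a collapsing flat Friedmann model with scale factor $a$ and $d\ge2$ scalar fields $\phi$. In the units of \cite{GGM}, take
\[
V(\phi)=\sum_Ac_Ae^{2\sqrt3\,\lambda_A\cdot\phi},\qquad c_A>0 .
\]
Put $\tau=-\sqrt3\log a$ and $x=\phi$, and let $a^3dt$ be the element of comoving time. We obtain a Toda--like model with $U=a^6V$ and $\ip{\alpha_A}\beta=\sqrt3(\tau-\lambda_A\cdot x)$.

Suppose there is a single unit vector $\omega$ with $\lambda_A\cdot\omega<1$ for all $A$. Then almost every solution reaches $a=0$ in finite comoving time, with $\rho\to0$. The potential may be arbitrarily steep in other directions, whereas the growth condition of \cite{GGM} corresponds to $|\lambda_A|<1$ for all $A$.
\end{ex}

\begin{ex}
The null set cannot be removed. In Example \ref{ex:fields} take $d=2$ and $V=\cosh(2\sqrt3\lambda\phi_1)$, with $\lambda>1$. Then $S=\{|\omega_1|<1/\lambda\}$, and $u_2$ is conserved. No solution with $u_2=0$ is quiescent.
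\end{ex}

\begin{ex}
The multidimensional models with perfect fluids, or with dilatons and intersecting branes, are reduced in \cite{IM2} to systems with a sum of exponentials as potential. If all coefficients are positive and the table is non--empty, \eqref{eq:T} holds in a suitable Lorentz frame. Theorem \ref{thm:main} then proves the Kasner--like behavior predicted there for tables of infinite volume.
\end{ex}

\section{Vacuum models in higher dimensions}\label{sec:vac}

Let $G$ be a unimodular Lie group of dimension $n\ge3$. Fix a basis $e_i$ of its Lie algebra $\mathfrak g$, with dual basis $\sigma^i$, and consider the metrics
\begin{equation}\label{eq:metric}
-\det g\;dt^2+g_{ij}(t)\,\sigma^i\sigma^j .
\end{equation}
The vacuum equations consist of the Euler--Lagrange equations of
\[
\mathcal L=\tfrac18\Big[\tr\big((g^{-1}\dot g)^2\big)-\big(\tr g^{-1}\dot g\big)^2\Big]+\tfrac12\det g\;\mathrm{Scal}(g),
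\]
of the vanishing of the energy, and of the momentum constraints
\begin{equation}\label{eq:mom}
\Phi_\xi:=\tfrac12\tr(g^{-1}\dot g\,\xi)=0,\qquad \xi\in\ad\mathfrak g .
\end{equation}
The $\Phi_\xi$ are the Noether integrals of the adjoint action.

We use the Iwasawa variables of \cite{DHN}. Write $g=\mathcal N^{\mathsf T}\operatorname{diag}(e^{-2\beta^a})\,\mathcal N$, with $\mathcal N$ upper triangular and with unit diagonal. Let $f_a$ be the frame dual to $\theta^a=\mathcal N^a_i\sigma^i$, and let $C^a_{bc}(\mathcal N)$ be its structure constants. Put
\[
\Sigma=\sum_a\beta^a,\qquad \ip\beta\beta=\sum_a(\beta^a)^2-\Sigma^2,
\]
which is a Minkowski product with $d=n-1$. The kinetic part of $\mathcal L$ is
\[
\tfrac12\ip vv+\tfrac14\sum_{a<b}e^{2(\beta^b-\beta^a)}\Omega_{ab}^2,\qquad \Omega=\dot{\mathcal N}\mathcal N^{-1}.
\]
Let $J_{ab}=\frac12e^{2(\beta^b-\beta^a)}\Omega_{ab}$, $a<b$, be the corresponding momenta, so that $z=(\mathcal N,J)$ ranges over a cotangent bundle. By the formula for the scalar curvature of a unimodular group \cite[7.39]{Be}, the Hamiltonian is $\frac12\ip vv+U$ with
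\begin{multline}\label{eq:U}
U=\sum_{a<b}J_{ab}^2\,e^{-2(\beta^b-\beta^a)}
+\frac14\sum_a\sum_{b<c}(C^a_{bc})^2e^{-2(\Sigma+\beta^a-\beta^b-\beta^c)}\\
+\frac14\sum_c\mathsf B(f_c,f_c)\,e^{-2(\Sigma-\beta^c)},
\end{multline}
where $\mathsf B$ is the Killing form. Define the walls by
\[
\ip{\alpha_a}\beta=\beta^{a+1}-\beta^a\quad(1\le a<n),\qquad
\ip{\alpha_n}\beta=\Sigma+\beta^1-\beta^{n-1}-\beta^n .
\]
They are linearly independent. Condition \eqref{eq:T} holds with $T$ proportional to $(1+\epsilon,1+2\epsilon,\dots,1+n\epsilon)$, for small $\epsilon>0$.

For $b<c$ we have
\[
\Sigma+\beta^a-\beta^b-\beta^c=\ip{\alpha_n}\beta+(\beta^a-\beta^1)+(\beta^{n-1}-\beta^b)+(\beta^n-\beta^c).
\]
The exponents in the last sum of \eqref{eq:U} are of the same form, with $a\in\{b,c\}$. Hence $U=F(y,z)$ is a polynomial in $y$ without constant term, and its linear part is
\[
\sum_{a<n}J_{a,a+1}^2\,y_a+\tfrac14(C^1_{n-1,n})^2\,y_n .
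\]
In the frame $f_a$, the matrix $\frac12g^{-1}\dot g$ has diagonal entries $-v^a$. For $a<b$, its $(b,a)$ entry is $J_{ab}$ and its $(a,b)$ entry is $J_{ab}e^{-2(\beta^b-\beta^a)}$. So $\Phi_\xi$ is a smooth function of $(y,v,z)$, and
\begin{equation}\label{eq:Phi0}
\Phi_\xi(0,0,z)=\sum_{a<b}J_{ab}\,\xi^a{}_b ,
\end{equation}
where $\xi^a{}_b$ is the matrix of $\xi$ in that frame.

We say that the frame $f_a$ is \emph{generic} if the following conditions hold:
\begin{enumerate}
\item $C^1_{n-1,n}\ne0$;
\item no nonzero $\xi\in\ad\mathfrak g$ has a matrix that is lower triangular, or lower triangular apart from a single entry $(a,a+1)$.
\end{enumerate}
In Appendix \ref{app:frames} we show that generic frames form an open dense set for wide classes of groups. These include all semisimple groups with $n>3$, and all products $G'\times\R^2$ with $G'$ unimodular and non--abelian, such as the Kaluza--Klein mixmaster $SU(2)\times\R^{n-3}$, $n\ge5$. We set
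\[
Z=\{(\mathcal N,J):\ \text{the frame is generic and }J_{a,a+1}\ne0\text{ for all }a\}.
\]
Then \eqref{eq:F} holds. By \eqref{eq:Phi0} and condition (2), $\partial_z\Phi(0,0,z)$ is onto when $\xi$ runs over a basis of $\ad\mathfrak g$. We are thus in the setting of Section \ref{sec:models}.

\begin{teo}\label{thm:vac}
Let $G$ be a unimodular Lie group of dimension $n$ admitting generic frames.
\begin{enumerate}
\item[(i)] The freezing solutions contain a non--empty open subset of the set of all left--invariant vacuum data. In this subset, the initial values of $v^a/\sum_b v^b$ come arbitrarily close to any given Kasner exponents.
\item[(ii)] Let $n\ge10$. Then almost every freezing solution has a singularity at finite proper time. If $s$ is the proper time to the singularity, the spatial metric is
\[
g=\sum_ac_a\,s^{2p_a}\,(1+o(1))\,(\theta^a)^2,\qquad c_a>0,
\]
where the $\theta^a$ converge to a coframe, and
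\begin{equation}\label{eq:sub}
\sum p_a=\sum p_a^2=1,\qquad p_1<\dots<p_n,\qquad p_{n-1}+p_n-p_1<1 .
\end{equation}
The Kretschmann scalar diverges like $s^{-4}$.
\item[(iii)] If $n\le9$, no freezing solution is quiescent.
\end{enumerate}
\end{teo}

\begin{proof}
(i) Fix a generic frame, and consider the space of those $J$ for which \eqref{eq:Phi0} vanishes for all $\xi$. No coordinate $J_{a,a+1}$ vanishes identically on it. Otherwise some inner derivation would have the $(a,a+1)$ entry as its only nonzero entry above the diagonal. Hence there is $z_0\in Z$ with $\Phi(0,0,z_0)=0$.

Put $y=(\delta,\dots,\delta)$, and split $z=(z',z'')$ as in Remark \ref{rem:mu}. At $\delta=0$, $v=0$, $z=z_0$, the Jacobian of $(F,\Phi)$ with respect to $(\delta,z'')$ is block triangular and invertible. So \eqref{eq:con} can be solved for $(\delta,z'')$ for all small $v$, and $\delta>0$ when $v$ is timelike. These data, and all nearby ones, are freezing by Lemma \ref{lem:freeze}. The direction of the future timelike vector $v$ is arbitrary.

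(ii), (iii) Setting $p_a=v^a/\sum_bv^b$ for null $v$ identifies $S$ with the set of solutions of \eqref{eq:sub}. This set is non--empty if and only if $n\ge10$, as shown in \cite{DHS}. We may therefore apply Theorem \ref{thm:main}.

For a quiescent solution, $s=\int_t^\infty e^{-\Sigma}dt'$ is finite, and Remark \ref{rem:open} gives the stated form of $g$. In the orthonormal frame $e^{\beta^a}f_a$, multiply the second fundamental form and the structure constants by $s$. The former tends to $\pm\operatorname{diag}(p_a)$ and the latter tend to zero, since $y\to0$. By the Gauss, Codazzi and vacuum equations, the curvature components multiplied by $s^2$ converge to those of the Kasner metric with exponents $p_a$. These exponents are distinct, so its Kretschmann scalar is positive.
\end{proof}

\subsection{Examples with unrestricted data}

In the following families the equations are Toda--like, so that no freezing hypothesis is needed.

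\begin{ex}
Let $n\ge4$, and let the only nonzero bracket of $\mathfrak g$ be $[e_{n-1},e_n]=e_1$. The same relation holds in every frame $f_a$, so $U$ does not depend on $\mathcal N$. Therefore $J$ moves by the coadjoint action of the triangular group. This action fixes every $J$ whose only nonzero entries are the $J_{a,a+1}$.

The constraints \eqref{eq:mom} read $J_{1,n-1}=J_{1,n}=0$, and are satisfied by such a $J$. If all the $J_{a,a+1}$ are nonzero, we obtain a Toda--like model containing all $n$ walls of vacuum gravity. For $n\ge10$, almost every solution of this family with $h>0$ is quiescent. For $n\le9$, none is. The need for off--diagonal terms to see this threshold in homogeneous models was pointed out in \cite{DDH}.
\end{ex}

\begin{ex}
Let $\mathfrak g$ be nilpotent and non--abelian, with a basis in which all diagonal metrics have diagonal Ricci tensor (a nice basis, see \cite{LW}). Diagonal data satisfy \eqref{eq:mom} and stay diagonal. Only the second sum in \eqref{eq:U} survives, and its coefficients are constant. We take its exponents as walls, and $T$ proportional to $(1,\dots,1)$. For $n\ge10$, every solution of \eqref{eq:sub} gives a point of $S$. So almost every contracting diagonal solution is quiescent.
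\end{ex}

\section{Discussion and Conclusions}

We have shown that, in the models considered, the existence of one stable Kasner direction forces almost every freezing solution to end in such a direction. Elskens and Henneaux \cite{EH,El} proved this for the discrete vacuum bounce map. Our result concerns the differential equations themselves, and allows arbitrary walls. Within the homogeneous class, it supplies the stage that precedes the stability theorems \cite{FRS,OPR}, with no bound on the number of bounces. It also complements the construction of solutions that oscillate forever, such as the stable manifolds of \cite{SL} in Ho\v rava--Lifshitz cosmology.

The conclusion that generically $\rho\to0$ parallels that of \cite{GGM}. Phase volume was used by Brehm \cite{Br} to obtain almost sure statements for Bianchi VIII and IX vacuum models. The quantity $D$ is a form of the radial momentum of the Misner--Chitre variables, whose asymptotic conservation is argued in \cite{DHN}. When the walls come from a Kac--Moody algebra, $\mathcal K$ is the fundamental chamber of the imaginary cone \cite{Kac}.

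Some limits of the results should be stated. For a general Lie group we have not proved that almost every solution is freezing or quiescent. Solutions along which a leading coefficient of \eqref{eq:U} degenerates, or $z$ has no limit, are outside Theorem \ref{thm:vac}. We also do not treat non--unimodular groups, groups without generic frames, or Toda--like potentials with negative coefficients. The conjecture of \cite{DHS,DHHST} without symmetry remains open.

\appendix

\section{An escape theorem for billiards in hyperbolic polyhedra}\label{app:escape}

If $\Pi$ is a Coxeter polyhedron, the result below amounts to Ahlfors' theorem that the limit set of a geometrically finite group of the second kind is null \cite{Ah}. For general walls the reflections do not generate a discrete group, and we have not found the statement in the literature. The proof follows the idea of Hopf's argument and of the local ergodic theorem of Sinai and Chernov \cite{SC}, which we carry out with functions of bounded variation.

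We use two facts about a function $f\in BV_{\rm loc}$ of $m$ variables \cite[Lemma 3.76, Theorem 3.77]{AFP}. First, $|Df|$ vanishes on $\mathcal H^{m-1}$--null sets. Second, the restriction of $Df$ to a $C^1$ hypersurface with unit normal $\nu$ is $[f]\,\nu\,\mathcal H^{m-1}$, where $[f]$ is the difference of the two traces of $f$.

\begin{teo}\label{thm:escape}
If $d\ge2$ and $S\ne\emptyset$, almost every billiard orbit in $\Pi$ escapes.
\end{teo}

\begin{proof}
Time will mean hyperbolic arc length. Along the null line $b$, with affine velocity $w$, the number $-\ip bw$ is a positive constant. Hence $-\ip bb$ grows linearly in the affine parameter, and time equals $\frac12\log(-\ip bb)$ up to a constant. A reflection adds to $w$ a positive multiple of some $\alpha_A$. By \eqref{eq:T} this lowers the time component, so $w$ has finite total variation.

Let $\Gamma$ be the set of oriented geodesics that meet the interior of $\Pi$. We describe them by their backward and forward endpoints $(p,q)$. Then $\Gamma$ is a connected open subset of $\mathbb S^{d-1}\times\mathbb S^{d-1}$. Each point of $\Gamma$ determines a chord of $\Pi$, and so a billiard orbit. The invariant Liouville measure is locally comparable to $dp\,dq\,dt$.

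\smallskip\noindent\emph{Step 1. Singular orbits.}
Reflections cannot accumulate in finite time. Suppose they accumulate at $b_*\in L$. Eventually only walls through $b_*$ are hit. Then $\ip{b-b_*}w$ is constant, and so equals its limit $0$. Consequently $\ip{b-b_*}{b-b_*}$ is constant, and is also $0$. Orthogonal null vectors are parallel, so the particle heads straight for $b_*$, a contradiction.

Let $\Sigma^+$ and $\Sigma^-$ be the subsets of $\Gamma$ whose orbits reach $\mathcal E$ in the future and in the past, respectively. Unfold the finitely many reflections that come first. This writes $\Sigma^+$ as a countable union of Borel sets $\Sigma^+_\ell$, where $\ell$ is a totally geodesic subspace of codimension two. Each geodesic in $\Sigma^+_\ell$ meets $\ell$ in exactly one point, at or beyond the forward end of its chord. The same holds for $\Sigma^-$, with the backward end.

Write $\ell=\{\alpha,\alpha'\}^\perp$, where $\alpha,\alpha'$ span a spacelike plane, and put $\hat p=(1,p)$, $\hat q=(1,q)$. A geodesic meeting $\ell$ satisfies
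\[
\ip\alpha{\hat p}\ip{\alpha'}{\hat q}-\ip{\alpha'}{\hat p}\ip\alpha{\hat q}=0 .
\]
If it meets $\ell$ in just one point, neither $p$ nor $q$ is an ideal point of $\ell$. The left side is then the product of $\hat q$ with a nonzero spacelike vector, so its differential in $q$ is nonzero. The same is true in $p$. Hence each $\Sigma^\pm_\ell$ lies in a smooth hypersurface of $\Gamma$ whose normal has nonzero $p$-- and $q$--components. In particular $\Sigma^\pm$ are null.

A geodesic in $\Sigma^+_\ell\cap\Sigma^-_{\ell'}$ joins a point of $\ell'$ to a different point of $\ell$. Such geodesics depend smoothly on $2d-4$ parameters. Therefore
\begin{equation}\label{eq:codim}
\mathcal H^{2d-3}(\Sigma^+\cap\Sigma^-)=0 .
\end{equation}

\smallskip\noindent\emph{Step 2. Orbits with infinitely many reflections.}
A nonsingular orbit with finitely many future reflections has a final direction $\omega$ with $(1,\omega)\in\mathcal C$. It escapes unless $\ip{\alpha_A}{(1,\omega)}=0$ for some $A$. This places $q$ in a countable union of null sets.

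Now consider an orbit with infinitely many future reflections, and let $w_\infty=\lim w$. We claim that
\begin{equation}\label{eq:claim}
w_\infty=0,\qquad \liminf|X|<1 .
\end{equation}
If $w_\infty\ne0$, then $X$ tends to the direction $\omega_0$ of $w_\infty$. If $w_\infty=0$, then $w\in\mathcal Q$ at all times. As in Lemma \ref{lem:confine}, $b$ then stays at bounded distance from $\mathcal K$, so the Euclidean distance of $X$ from $P$ tends to zero. If moreover $|X|\to1$, then $X$ tends to one of the finitely many points $\omega_0$ of $P\cap\partial B$.

Thus, if \eqref{eq:claim} fails, $X\to\omega_0\in\partial B$ with $\ip{w_\infty}{(1,\omega_0)}=0$. Eventually only walls through $(1,\omega_0)$ are hit. Then $\ip w{(1,\omega_0)}$ is constant, and so is zero. This makes $w$ parallel to $(1,\omega_0)$, and no further reflection can occur. The claim follows.

By \eqref{eq:claim}, the orbit returns at infinitely many integer times to some compact set of states. Consider the states in a given compact set that return to it infinitely often. On them, the first return map is injective and preserves a finite measure, so it is onto up to a null set. Hence almost every such orbit also returns infinitely often in the past, and cannot escape backwards. The same holds with time reversed.

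Let $f$ be the indicator function on $\Gamma$ of the nonsingular orbits with infinitely many reflections in both directions. We have shown that almost every orbit with $f=0$ escapes in both directions. It remains to prove that $f=0$ almost everywhere.

If $f=1$, both endpoints of every geodesic segment of the orbit satisfy $\hat p,\hat q\in\mathcal Q$, by \eqref{eq:claim} and its time reverse. So $(1,X)\in\mathcal Q\cap\mathcal C$, and the whole orbit lies in $P$.

\smallskip\noindent\emph{Step 3. The function $f$ has locally bounded variation.}
Fix an interior point $o$ of $\Pi$, and a small coordinate box $W\subset\Gamma$ around a geodesic through $o$. On the geodesic $(p,q)$, put time zero on the horosphere through $o$ centered at $q$. For $j\ge0$ and $0<\epsilon\le1$, let $W_j(\epsilon)$ be the set of $(p,q)\in W$ with $f=1$ whose orbit comes within $\epsilon$ of $\mathcal E$ at some time in $[j,j+1]$. We first show that
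\begin{equation}\label{eq:tube}
|W_j(\epsilon)|\le C(1+j)\,\epsilon .
\end{equation}
Since hyperbolic triangles are thin, $P$ lies within bounded distance of the finitely many segments and rays joining $o$ to its vertices. So the part of $P$ within distance $j+C$ of $o$ is covered by $O(1+j)$ unit balls. In each of them, the $2\epsilon$--neighborhood of $\mathcal E$ has volume $O(\epsilon^2)$.

Thicken $W_j(\epsilon)$ along the flow by a short fixed time. Every state so obtained lies over that part of $P$, and within $2\epsilon$ of $\mathcal E$, at one of $O(1/\epsilon)$ fixed times spaced by $\epsilon$. Invariance of the measure now gives \eqref{eq:tube}.

Let $e$ be a unit vector in the $p$ coordinates, and let $\delta>0$ be small. At time $t\ge0$, the points of the geodesics $(p+\sigma e,q)$, $0\le\sigma\le\delta$, form a curve of length at most $C_1\delta e^{-t}$. As long as none of the corresponding billiard orbits has reached $\mathcal E$, their positions form the same curve folded along walls, and folding does not increase length.

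Suppose that $f(p,q)=1$ and that the orbit of $(p,q)$ stays at distance greater than $C_1\delta e^{-t}$ from $\mathcal E$ for all $t\ge0$. By continuity, none of these orbits ever reaches $\mathcal E$, and they are all asymptotic to each other. None of them escapes. Otherwise the orbit of $(p,q)$ would also converge to a point of $S$, near which there are no walls.

So, up to a null set, $f(p,q)=1$ and $f(p+\delta e,q)=0$ imply that $(p,q)\in W_j(C_1\delta e^{-j})$ for some $j$. The opposite case is symmetric. By \eqref{eq:tube}, for every open $O\Subset W$ and small $\delta$,
\begin{equation}\label{eq:bv}
\frac1\delta\int_O|f(p+\delta e,q)-f(p,q)|\,dp\,dq\le C\sum_{j\ge0}(1+j)e^{-j},
\end{equation}
with $C$ independent of $O$. Thus the distributional derivative $D_pf$ is a Radon measure.

Let $\Sigma^+(i)$ be the closed subset of $W$ whose orbits reach $\mathcal E$ by time $i$. If $\overline O$ is disjoint from $\Sigma^+(i)$, orbits from a neighborhood of $\overline O$ stay uniformly away from $\mathcal E$ up to time $i$. For small $\delta$, only the terms with $j\ge i$ then occur in \eqref{eq:bv}. Hence
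\[
|D_pf|\big(W\setminus\Sigma^+(i)\big)\le C\sum_{j\ge i}(1+j)e^{-j}.
\]
Letting $i\to\infty$, we find that $D_pf$ is concentrated on $\Sigma^+$. By time reversal, $D_qf$ is a Radon measure concentrated on $\Sigma^-$. In particular $f\in BV_{\rm loc}(\Gamma)$.

\smallskip\noindent\emph{Step 4. Conclusion.}
By \eqref{eq:codim}, the restriction of $D_qf$ to $\Sigma^+_\ell$ is zero. This restriction equals $[f]\,\nu_q\,\mathcal H^{2d-3}$, and $\nu_q\ne0$ by Step 1. So $[f]=0$ almost everywhere on $\Sigma^+_\ell$, and the restriction of $D_pf$ vanishes as well. It follows that $D_pf=0$, and by symmetry $D_qf=0$.

Since $\Gamma$ is connected, $f$ is almost everywhere constant. It vanishes on the non--empty open set where $q\in S$, and so it vanishes almost everywhere.
\end{proof}

\section{Existence of generic frames}\label{app:frames}

\begin{lem}
Let $\mathfrak g$ be unimodular and non--abelian. Suppose that either
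\begin{enumerate}
\item[(a)] the center of $\mathfrak g$ has dimension at least two, or
\item[(b)] $n\ge5$ and $\mathfrak g$ has a nondegenerate invariant symmetric bilinear form.
\end{enumerate}
Then the frame $f_a$ is generic for an open dense set of $\mathcal N$.
\end{lem}

\begin{proof}
Genericity is an open condition, and depends only on the flag $\mathfrak f_j=\operatorname{span}(f_{n-j+1},\dots,f_n)$. As $\mathcal N$ varies, this flag covers an open dense subset of the real flag manifold. It therefore suffices to show that each of the two conditions fails only on a proper subvariety.

Condition (1) says that $[\mathfrak f_2,\mathfrak f_2]\not\subset\mathfrak f_{n-1}$. If it failed for all flags, we would have $[x,x']\in\operatorname{span}(x,x')$ for all $x,x'$. Then $\ad_x$ would act on $\mathfrak g/\R x$ as a scalar, which is zero by unimodularity. So $[x,x']\in\R x\cap\R x'$, and $\mathfrak g$ would be abelian.

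Condition (2) says that no nonzero inner derivation preserves all but one of the $\mathfrak f_j$. We complexify. The complete flags preserved by a matrix $\xi$ form a variety of codimension $\frac12(n^2-\dim\mathfrak z(\xi))$, where $\mathfrak z(\xi)$ is the centralizer of $\xi$ in $\mathfrak{gl}_n$ (the dimension formula of Steinberg and Spaltenstein, see \cite[Chapter 6]{Hu}). By the Jordan form, this number is at least $n-1$ if $\xi$ is not scalar. It is at least $2n-4$ if $n\geq4$ and every eigenspace of $\xi$ has dimension at most $n-2$.

Flags with one subspace omitted form a variety of one dimension less, and each invariant one extends to an invariant complete flag. Among these partial flags, the invariant ones thus have codimension at least $n-2$ and $2n-5$, respectively.

Nonzero inner derivations are traceless, and so are not scalar. In case (a) they form a projective space of dimension at most $n-3<n-2$.

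In case (b) they form a projective space of dimension at most $n-1<2n-5$, and we check that the second bound applies. An inner derivation is skew for the invariant form, so it has even rank, and its kernel has dimension at most $n-2$. It is also singular and traceless, so it has no nonzero eigenvalue of multiplicity $n-1$.

In both cases, the partial flags preserved by some nonzero inner derivation lie in a proper subvariety. Real flags are Zariski dense, and the proof is complete.
\end{proof}

\end{document}
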